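\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\re}{\operatorname{Re}}
\allowdisplaybreaks

\begin{document}

\title[Exact essential norm of weighted composition operators]{Exact essential norm of weighted composition operators and their integrals on Bergman and Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
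\subjclass[2020]{Primary 47B33, Secondary 47B38, 30H20, 30H10.}
\keywords{Essential norm, weighted composition operator, angular derivative, Nevanlinna counting function, Hilbert matrix operator, weighted Bergman spaces, Hardy spaces}

\begin{abstract}
For every analytic self-map $\phi$ of the unit disk and every $\psi$ in the disk algebra, we express the essential norm of $\psi C_\phi$ on $A^p_\alpha$, $1\le p<\infty$, $\alpha>-1$, exactly in terms of the angular derivatives of $\phi$. In particular, the counting function upper bound found by Shapiro in 1987 is an equality on all of these spaces. The same holds for radial weights with regularly varying tails. On $H^p$, $p\neq2$, we show that Shapiro's formula is valid for all symbols with a given contact set if and only if this set has zero or full measure. Finally, we identify the essential norm of a large class of integrals of weighted composition operators with the $\ell^p$-norm of a matrix of angular derivatives. This applies to generalized Hilbert matrix operators, also when the Bergman weight is unbounded.
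\end{abstract}

\maketitle

\section{\bf{Introduction}}

Diamantopoulos and Siskakis \cite{DS} wrote the Hilbert matrix operator $\HH$ as an integral of weighted composition operators $\psi C_\phi\colon f\mapsto\psi\cdot(f\circ\phi)$, and most later work on its norm starts from their formula. Lindstr\"om, Miihkinen and Norrbo \cite{LMN} used it to prove that $\HH$ has essential norm $\pi/\sin((2+\alpha)\pi/p)$ on the weighted Bergman space $A^p_\alpha$, $0\le\alpha<p-2$. (The operator norm can be larger, as Wulan, Zhou and Zhu \cite{WZZ} have since shown.) They also calculated the essential norm of $\psi C_\phi$ for univalent $\phi$ with a single smooth point of contact with the unit circle $\T$, and found that for $\HH$ the essential norm commutes with the integral. Norrbo \cite{No} extended these facts, for $\alpha\ge0$ and $p>1$, to symbols that are univalent only near the contact point, and showed that the interchange can fail when there are two contact points. Behind these results lies a basic question: what is the essential norm of a weighted composition operator with an arbitrary symbol?

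The question has a long history even for $\psi=1$. MacCluer and Shapiro \cite{MS} proved that $C_\phi$ is compact on $A^p_\alpha$ precisely when $\phi$ has no finite angular derivative. Shapiro \cite{Sh} then considered the quantity
\begin{equation}\label{eq:Shapiro}
\limsup_{|w|\to1}\ \sum_{\phi(z)=w}\left(\frac{\log(1/|z|)}{\log(1/|w|)}\right)^{s}.
\end{equation}
He proved that for $s=1$ it equals the squared essential norm of $C_\phi$ on $H^2$. For $s=2+\alpha$ he showed that it is an upper bound for the squared essential norm on $A^2_\alpha$, but his lower bound loses a constant factor. Poggi-Corradini \cite{PC} closed this gap for $\alpha=0$ and $\alpha=1$ by means of contractive zero-divisors, a tool that is not available for $\alpha>1$ \cite{HZ}. Cima and Matheson \cite{CiM} restated the $H^2$ formula in terms of Aleksandrov--Clark measures, and estimates up to constant factors for weighted operators can be found in \cite{CZ,KM}. To our knowledge, the exact value has remained unknown on $A^2_\alpha$ for general $\alpha$, and on $A^p_\alpha$ and $H^p$ for $p\ne2$.

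The purpose of this article is to solve the problem on the Bergman spaces and to decide how far Shapiro's formula extends on the Hardy spaces. Our main result, Theorem \ref{thm:Bergman}, gives
\begin{equation}\label{eq:main}
\norm{\psi C_\phi}^p_{e,A^p_\alpha\to A^p_\alpha}=\max_{\zeta\in\T}\ \sum_{\phi(\xi)=\zeta}\frac{|\psi(\xi)|^p}{|\phi'(\xi)|^{2+\alpha}},\qquad 1\le p<\infty,\ \alpha>-1,
\end{equation}
for every analytic self-map $\phi$ and every $\psi$ in the disk algebra. The sum runs over the points $\xi\in\T$ at which $\phi$ has a finite angular derivative and the value $\zeta$. Nothing is assumed about the valence or the boundary regularity of $\phi$. For $\psi=1$ the value equals \eqref{eq:Shapiro}, so Shapiro's upper bound is always exact. The Hardy spaces behave differently. For $p\ne2$, the $p$th power of the essential norm of $C_\phi$ on $H^p$ is given by \eqref{eq:Shapiro} if the contact set $\{\xi\in\T:|\phi(\xi)|=1\}$ has zero or full measure, while every other set is the contact set of a counterexample (Theorems \ref{thm:Hardy} and \ref{thm:fail}). For integrals of weighted composition operators, Theorem \ref{thm:integral} replaces the interchange formula of \cite{LMN,No} by an identity that stays true for countably many contact points.

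Lower bounds by sums of angular derivatives are classical; see \cite{Sh,CM}. The new point in \eqref{eq:main} is the upper bound. As in the work of Nieminen and Saksman \cite{NS}, we regard the preimages of $w$ as a measure. When $w\to\zeta$, every limit of these measures is dominated by the Aleksandrov--Clark measure at $\zeta$. Since $2+\alpha>1$, only the atoms of the limit contribute to \eqref{eq:Shapiro}, and the atoms of an Aleksandrov--Clark measure are the reciprocals of angular derivatives.

The article is arranged as follows. Section \ref{sec:prelim} fixes the notation and the conditions on the weights, and Section \ref{sec:useful} collects the lemmas that connect essential norms with sequences of functions. The upper bound is proved in Section \ref{sec:upper}. Section \ref{sec:lower} contains the lower bound and the main theorem. The Hardy spaces are treated in Section \ref{sec:Hardy} and integrals of operators in Section \ref{sec:integrals}. Section \ref{sec:examples} gives examples, among them the Hilbert matrix operator in the range $-1<\alpha<0$ left open in \cite{LMN}.

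\section{Preliminaries}\label{sec:prelim}

Throughout, $1\le p<\infty$, $\D$ is the open unit disk, $m$ is normalized arc length on $\T$, $dA=dx\,dy$, and $M_p^p(r,f)=\int_\T|f(r\xi)|^p\,dm(\xi)$. The letter $X$ stands for one of the following two spaces of analytic functions on $\D$. In both cases $\norm{f}^p=\int|f|^p\,d\mu$ for a probability measure $\mu$ on $\cD$, and we put
\[
W(y):=\mu(\{z\in\cD:1-|z|^2<y\}),\qquad y>0.
\]

For the \emph{weighted Bergman space} $X=A^p_v$ we take $d\mu=v\,dA/\pi$, where $v\ge0$ is radial. We always assume that $W>0$ and that for some $s=2+\alpha>1$ (Condition on the Weight)
\begin{equation}\tag{CW}\label{CW}
\lim_{y\to0}\frac{W(xy)}{W(y)}=x^{s-1}\quad\text{for every }x>0.
\end{equation}
The standard space $A^p_\alpha$ has $v(z)=(1+\alpha)(1-|z|^2)^\alpha$ and $W(y)=y^{1+\alpha}$ for $y\le1$. After normalization, the weights $(1-|z|)^\alpha$ and $(\log(1/|z|))^\alpha$, and their products with powers of $\log(e/(1-|z|))$, also satisfy \eqref{CW}.

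For the \emph{Hardy space} $X=H^p$ we take $\mu=m$ and use boundary values. Then $W\equiv1$, and \eqref{CW} holds with $s=1$.

Since $W$ is monotone, the limit in \eqref{CW} is uniform for bounded $x$. For each $\delta>0$ we also have Potter's bound \cite[Theorem 1.5.6]{BGT}
\begin{equation}\label{eq:Potter}
W(xy)\le C_\delta\max\{x^{s-1-\delta},x^{s-1+\delta}\}\,W(y),\qquad x>0,\ 0<y\le1 .
\end{equation}
The monotonicity of integral means, and the Poisson integral over the circle of radius $(1+|z|)/2$, give
\begin{equation}\label{eq:growth}
W(1-r^2)M_p^p(r,f)\le\norm{f}^p,\qquad |f(z)|^p\le\frac{4\norm{f}^p}{(1-|z|)\,W((1-|z|)/2)} .
\end{equation}
Hence the closed unit ball $B_X$ is compact for locally uniform convergence, and the dilations $D_rf(z)=f(rz)$, $r<1$, are compact contractions. As $r\to1$, $f-D_rf\to0$ locally uniformly, and uniformly in $f\in B_X$. Every composition operator is bounded on $X$, by Littlewood's subordination principle and \eqref{eq:Potter}. The \emph{essential norm} $\norm{T}_e=\norm{T}_{e,X\to X}$ of a bounded operator $T\in\mathcal L(X)$ is its distance to the compact operators. We write $\lesssim$ for an inequality up to a constant factor.

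\begin{defn}
A bounded sequence $(f_n)\subset X$ \emph{converges to $f$ with defect $\nu$} if $f_n\to f$ locally uniformly and $(|f_n|^p-|f|^p)\mu\to\nu$ weak$^*$ as measures on $\cD$. A \emph{null sequence} is a bounded sequence that tends to $0$ locally uniformly.
\end{defn}

Every bounded sequence has a subsequence that converges with some defect. Such measures are familiar from the concentration-compactness method of Lions \cite{Li}.

Let $\phi$ be an analytic self-map of $\D$. For $\xi\in\T$ put
\[
|\phi'(\xi)|:=\liminf_{z\to\xi}\frac{1-|\phi(z)|}{1-|z|}\in(0,\infty].
\]
If this is finite, then by the Julia--Carath\'eodory theorem \cite[Theorem 2.44]{CM} $\phi$ has a nontangential limit $\zeta=\phi(\xi)\in\T$, and
\begin{equation}\label{eq:JC}
\frac{1-\bar\zeta\phi(z)}{1-\bar\xi z}\to|\phi'(\xi)|\quad\text{as $z\to\xi$ nontangentially.}
\end{equation}
We write
\[
Z_\zeta=Z_\zeta(\phi):=\{\xi\in\T:|\phi'(\xi)|<\infty,\ \phi(\xi)=\zeta\}.
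\]
The \emph{contact set} $E(\phi)$ is the set where $\phi$ has a nontangential limit of modulus one.

Let $P_a(z)=(1-|a|^2)/|1-\bar az|^2$ for $a\in\D$ and $z\in\cD$. The \emph{Aleksandrov--Clark measure} $\sigma_\zeta$, $\zeta\in\T$, is the positive measure on $\T$ with
\[
\int P_a\,d\sigma_\zeta=\frac{1-|\phi(a)|^2}{|\zeta-\phi(a)|^2},\qquad a\in\D .
\]
We use the following standard facts \cite[Chapter 9]{CMR}. The map $\zeta\mapsto\sigma_\zeta$ is weak$^*$ continuous, and the Lebesgue decomposition of $\sigma_\zeta$ is
\begin{equation}\label{eq:Lebesgue}
d\sigma_\zeta=\frac{1-|\phi|^2}{|\zeta-\phi|^2}\,dm+d\sigma^\sing_\zeta .
\end{equation}
The singular part is carried by the set where $\phi$ has nontangential limit $\zeta$, a set of $m$-measure zero. The atoms of $\sigma_\zeta$ are the points $\xi\in Z_\zeta$, with masses $1/|\phi'(\xi)|$. Finally, $\int g\,dm=\iint g\,d\sigma_\zeta\,dm(\zeta)$ for bounded Borel functions $g$ (Aleksandrov's disintegration theorem).

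To treat both spaces at once, we put
\[
\tau_\zeta:=\sum_{\xi\in Z_\zeta}\frac{\delta_\xi}{|\phi'(\xi)|^{s}}\quad\text{if }X=A^p_v,\qquad\qquad \tau_\zeta:=\sigma_\zeta^\sing\quad\text{if }X=H^p,
\]
where $\delta_\xi$ is the unit point mass. The total masses of the $\tau_\zeta$ are uniformly bounded.

\begin{defn}
The operator $S=\psi C_\phi$ is \emph{admissible} on $X$ if $\psi\in H^\infty$ and (Condition on the Multiplier)
\begin{equation}\tag{CM}\label{CMu}
\psi(\xi):=\lim_{\D\ni z\to\xi}\psi(z)\ \text{ exists for $\tau_\zeta$-almost every $\xi$, for each }\zeta\in\T .
\end{equation}
In this case we set
\[
\MM(S):=\sup_{\zeta\in\T}\left(\int|\psi|^p\,d\tau_\zeta\right)^{1/p}.
\]
\end{defn}

If $\psi$ is in the disk algebra, then $\psi C_\phi$ is admissible for every $\phi$. In general, let $\psi^*(\xi)$ and $\psi_*(\xi)$ be the upper and lower limits of $|\psi(z)|$ as $z\to\xi\in\cD$. These functions are upper and lower semicontinuous, respectively. They satisfy $\psi_*\le|\psi|\le\psi^*$ $\mu$-a.e., and under \eqref{CMu} both equal $|\psi|$ $\tau_\zeta$-a.e.

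\section{Some useful results}\label{sec:useful}

We first recall the Brezis--Lieb lemma \cite{BL}.

\begin{lem}\label{lem:BL}
If $(g_n)$ is bounded in $L^p(\mu)$ and $g_n\to g$ $\mu$-a.e., then $|g_n|^p-|g|^p-|g_n-g|^p\to0$ in $L^1(\mu)$.
\end{lem}

For $f\in X$ let $d\omega_f=\frac{p^2}{2\pi}|f|^{p-2}|f'|^2\,dA$, which is $\frac1{2\pi}\Delta|f|^p$ in the sense of distributions ($\omega_0=0$). Define
\[
V(z):=\int\log^+\frac{|w|}{|z|}\,d\mu(w)=\frac12\int_0^{1-|z|^2}\frac{W(y)}{1-y}\,dy .
\]
By \eqref{CW},
\begin{equation}\label{eq:V}
V(z)=\frac{1+o(1)}{2s}\,(1-|z|^2)\,W(1-|z|^2)\quad\text{as }|z|\to1 .
\end{equation}

\begin{lem}\label{lem:Green}
Suppose that $f_n\to f$ with defect $\nu$. Then $\nu$ is a positive measure on $\T$ with $\nu(\T)\le\sup_n\norm{f_n}^p$, and
\[
V\omega_{f_n}\to V\omega_f+\nu\quad\text{weak$^*$ on }\cD .
\]
Moreover, $\omega_{f_n}\to\omega_f$ in total variation on compact subsets of $\D$.
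\end{lem}

\begin{proof}
Let $h$ be smooth on $\cD$ and constant near $0$, and let $g\in X$. Green's formula on $r\D$ gives
\[
\int_\T(h|g|^p)(r\xi)\,dm(\xi)=h(0)|g(0)|^p+\int_{r\D}h\log\frac r{|z|}\,d\omega_g-\frac1{2\pi}\int_{r\D}|g|^pk_r\,dA .
\]
Here $k_r=\Delta(h\log(r/|z|))$ off the origin, and $k_r$ is bounded on $r\D$ uniformly in $r$. Integrate in $r$ against the distribution of $|z|$ under $\mu$, or let $r\to1$ if $X=H^p$. The result is
\begin{equation}\label{eq:Green}
\int h|g|^p\,d\mu=h(0)|g(0)|^p+\int hV\,d\omega_g+\int_\D|g|^pk\,dA ,
\end{equation}
where $k$ does not depend on $g$ and $|k(z)|\le C_hW(1-|z|^2)$. For $h=1$ we have $k=0$, so $\int V\,d\omega_g\le\norm{g}^p$. By \eqref{eq:growth}, the annulus $R<|z|<1$ contributes at most $2\pi C_h(1-R)\norm{g}^p$ to the last integral in \eqref{eq:Green}. Therefore $\int|f_n|^pk\,dA\to\int|f|^pk\,dA$, and
\[
\int hV\,d\omega_{f_n}\to\int hV\,d\omega_f+\int h\,d\nu .
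\]
Our functions $h$ are dense in $C(\cD)$, which proves the weak$^*$ convergence. Locally uniform convergence shows that $\nu$ vanishes on $\D$. Thus $\nu$ is the restriction to $\T$ of the positive measure $V\omega_f+\nu$, and $\nu(\T)=\lim\norm{f_n}^p-\norm{f}^p$.

If $\chi\ge0$ is smooth with compact support in $\D$, then
\[
\int\chi\,d\omega_{f_n}=\frac1{2\pi}\int|f_n|^p\Delta\chi\,dA\to\int\chi\,d\omega_f .
\]
This is the last assertion if $f=0$. Otherwise the densities also converge a.e., and Scheff\'e's lemma applies.
\end{proof}

\begin{lem}\label{lem:lower}
Let $T\in\mathcal L(X)$. If $\norm{f_n}\to1$, and both $f_n$ and $Tf_n$ tend to $0$ in $\mu$-measure, then $\limsup_n\norm{Tf_n}\le\norm{T}_e$.
\end{lem}

\begin{proof}
Let $L$ be compact and let $\ell$ be the upper limit. Pass to a subsequence along which $\norm{Tf_n}\to\ell$, both sequences converge a.e., and $Lf_n$ converges in norm. Let first $k\to\infty$ and then $n\to\infty$. By Lemma \ref{lem:BL}, $\norm{f_n-f_k}\to2^{1/p}$ and $\norm{T(f_n-f_k)}\to2^{1/p}\ell$, while $L(f_n-f_k)\to0$. Hence $\norm{T-L}\ge\ell$.
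\end{proof}

For estimates in the other direction we use the quantity
\[
\rho(T):=\sup\Big\{\limsup_{n\to\infty}\norm{T(f_n-f)}:\ f_n\in B_X,\ f_n\to f\text{ locally uniformly}\Big\}.
\]
For $p>1$ the next lemma follows from the work of Kalton and Werner \cite{KW}, as in \cite[Lemma 3.2]{LMN}. We give a direct proof that includes $p=1$. Averages of dilations are used in the same way in \cite{MR}.

\begin{lem}\label{lem:upperA}
If $T\in\mathcal L(A^p_v)$, then $\norm{T}_e\le\rho(T)$.
\end{lem}

\begin{proof}
Fix $N$ and put $R_0=0$. For $j=1,\dots,N$ choose first $r_j\in(1-\frac1N,1)$ and then $R_j\in(R_{j-1},1)$ so that for all $f\in B_X$
\[
\norm{(f-D_{r_j}f)\chi_{\{|z|<R_{j-1}\}}}_{L^p(\mu)}\le\frac1N,\qquad \norm{(D_{r_j}f)\chi_{\{|z|\ge R_j\}}}_{L^p(\mu)}\le\frac1N .
\]
Up to an error of norm at most $2/N$, the function $f-D_{r_j}f$ then equals
\[
f\chi_{\{|z|\ge R_{j-1}\}}-(D_{r_j}f)\chi_{\{R_{j-1}\le|z|<R_j\}}.
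\]
The first term has norm at most $1$. The sum over $j$ of the second terms also has norm at most $1$, because the annuli are disjoint and $M_p(r,D_{r_j}f)\le M_p(r,f)$. So the compact operator $L_N=\frac1N\sum_jD_{r_j}$ satisfies $\norm{I-L_N}\le1+3/N$. For any choice of $f_N\in B_X$, the functions $(I-L_N)f_N$ form a null sequence. Hence $\norm{T}_e\le\limsup_N\norm{T(I-L_N)}\le\rho(T)$.
\end{proof}

On $H^p$ we cut off in the range instead, with analytic cut-off functions of the kind introduced by Havin \cite{Ha}.

\begin{lem}\label{lem:upperH}
Let $T\in\mathcal L(H^p)$. Suppose that there are sets $E_k\subset\T$ with $m(E_k)\to0$ such that $\lim_n\int_{\T\setminus E_k}|Tf_n|^p\,dm=0$ for every $k$ and every null sequence $(f_n)$. Then $\norm{T}_e\le\rho(T)$.
\end{lem}

\begin{proof}
Take positive numbers $\epsilon_k\to0$ with $m(E_k)\le\epsilon_k^2$, and put
\[
u_k(z)=\frac1{\epsilon_k}\int_{E_k}\frac{\xi+z}{\xi-z}\,dm(\xi),\qquad g_k=\frac{u_k}{1+u_k}.
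\]
Since $\re u_k\ge0$, we have $|1-g_k|\le1$ and $|g_k|^2\le\re g_k\le1$. It follows that $\int|g_k|^2dm\le g_k(0)\le\epsilon_k$. Also $|1-g_k|\le\epsilon_k$ a.e.\ on $E_k$.

If $f_n\in B_X$ and $r_n\to1$, then $(I-D_{r_n})f_n$ is a null sequence bounded by $2$. The hypothesis therefore gives
\[
\norm{(1-g_k)T}_e\le\limsup_{r\to1}\norm{(1-g_k)T(I-D_r)}\le2\epsilon_k\norm{T}.
\]
Consequently there are $f_k\in B_X$ with $\norm{T}_e\le\norm{g_kTf_k}+o(1)$. Along a subsequence, $f_k\to f\in B_X$ locally uniformly. Now $\norm{g_kTf_k}\le\norm{T(f_k-f)}+\norm{g_kTf}$, and the last term tends to $0$ because $g_k\to0$ boundedly in measure.
\end{proof}

\section{An upper bound of the essential norm of $\psi C_\phi$}\label{sec:upper}

For a bounded function $h\ge0$ define
\[
Q_h(w):=\sum_{\phi(z)=w}h(z)\left(\frac{1-|z|^2}{1-|w|^2}\right)^{s},\qquad Q_h^*(\zeta):=\limsup_{w\to\zeta}Q_h(w),\quad\zeta\in\T,
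\]
where the preimages $z\in\D$ are counted with multiplicity. The preimages of $w$ leave every compact set as $|w|\to1$, so $\limsup_{|w|\to1}Q_1(w)$ is the quantity \eqref{eq:Shapiro}. All statements of this section are trivial for constant $\phi$, and we exclude that case in the proofs.

\begin{lem}\label{lem:count}
Let $h\ge0$ be bounded and upper semicontinuous on $\cD$. Then
\[
Q_h^*(\zeta)\le\int h\,d\tau_\zeta,\qquad\zeta\in\T,
\]
and the right-hand side is an upper semicontinuous function of $\zeta$.
\end{lem}

\begin{proof}
Since $h$ is a decreasing limit of continuous functions, we may assume that it is continuous. Consider the measures
\[
\beta_w:=\sum_{\phi(z)=w}\frac{1-|z|^2}{1-|w|^2}\,\delta_z,\qquad w\in\D .
\]
Let $B$ be the Blaschke factor of $b=(w-\phi)/(1-\bar w\phi)$. The canonical factorization of $b$ shows that
\[
-\log|B(a)|^2-\int_\T P_a\log|b|^2\,dm\le-\log|b(a)|^2,\qquad a\in\D .
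\]
Use $-\log x\ge1-x$ for each factor of $B$ and under the integral, and $-\log x\le1/x-1$ on the right. After division by $1-|w|^2$ we obtain
\begin{equation}\label{eq:key}
\int P_a\,d\beta_w+\int_\T P_a\,\frac{1-|\phi|^2}{|1-\bar w\phi|^2}\,dm\le\frac{1-|\phi(a)|^2}{|w-\phi(a)|^2}.
\end{equation}
Applying this at two points $a$ with different images, we see that
\begin{equation}\label{eq:mass}
\sup_{w\in\D}\beta_w(\D)<\infty .
\end{equation}

Choose $w_n\to\zeta$ such that $Q_h(w_n)\to Q_h^*(\zeta)$ and $\beta_{w_n}\to\beta$ weak$^*$ on $\cD$. The measure $\beta$ is carried by $\T$. By \eqref{eq:key}, Fatou's lemma and \eqref{eq:Lebesgue}, the Poisson integral of $\sigma_\zeta^\sing-\beta$ is nonnegative. Hence
\begin{equation}\label{eq:dom}
\beta\le\sigma_\zeta^\sing .
\end{equation}
If $X=H^p$, then $Q_h(w)=\int h\,d\beta_w$ and the inequality follows. In this case the semicontinuity comes from \eqref{eq:Lebesgue}, Fatou's lemma and the weak$^*$ continuity of $\sigma_\zeta$.

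Now let $s>1$. For a finite positive measure $\gamma$ on $\cD$ put $\Phi(\gamma)=\sum_zh(z)\gamma(\{z\})^s$. With $\kappa_\delta(z)=\max\{1-|z|/\delta,0\}$, the convolution $(\kappa_\delta*\gamma)(z)$ decreases to $\gamma(\{z\})$ as $\delta\to0$. Since $s>1$, this gives
\[
\Phi(\gamma)=\inf_{\delta>0}\int h\,(\kappa_\delta*\gamma)^{s-1}\,d\gamma .
\]
If $\gamma_n\to\gamma$ weak$^*$, then $\kappa_\delta*\gamma_n\to\kappa_\delta*\gamma$ uniformly, by equicontinuity. So the integrals converge for each $\delta$, and $\limsup_n\Phi(\gamma_n)\le\Phi(\gamma)$. Together with \eqref{eq:dom} this yields
\[
Q_h^*(\zeta)\le\limsup_n\Phi(\beta_{w_n})\le\Phi(\beta)\le\Phi(\sigma_\zeta)=\int h\,d\tau_\zeta .
\]
It also shows that $\zeta\mapsto\Phi(\sigma_\zeta)$ is upper semicontinuous.
\end{proof}

Taking $h=(\psi^*)^p$, we see that the supremum defining $\MM(S)$ is attained. The next result localizes Shapiro's change of variables argument \cite{Sh}.

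\begin{thm}\label{thm:defect}
Suppose that $f_n\to f$ with defect $\nu$ and that $f_n\circ\phi\to f\circ\phi$ with defect $\nu'$. Then for every nonnegative $h\in C(\cD)$,
\[
\int h\,d\nu'\le\int Q_h^*\,d\nu\le\iint h\,d\tau_\zeta\,d\nu(\zeta).
\]
\end{thm}

\begin{proof}
The second inequality is Lemma \ref{lem:count}. For the first we may assume that $h$ vanishes near $0$, since changing $h$ on a compact subset of $\D$ affects neither side. Let $N(w)=\sum_{\phi(z)=w}h(z)V(z)$. Since $hV\lesssim1-|z|^2$, the function $N$ is bounded, by \eqref{eq:mass}. The substitution $w=\phi(z)$ gives
\begin{equation}\label{eq:change}
\int hV\,d\omega_{g\circ\phi}=\int N\,d\omega_g,\qquad g\in X,
\end{equation}
and both sides are finite.

For $\phi(z)=w$ write $x_z=(1-|z|^2)/(1-|w|^2)$. By \eqref{eq:mass}, the sum of the $x_z$ is bounded. By \eqref{eq:V} and the uniformity in \eqref{CW}, we have $V(z)/V(w)=x_z(x_z^{s-1}+o(1))$ as $|w|\to1$, uniformly over the preimages. Thus
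\[
N(w)/V(w)=Q_h(w)+o(1).
\]
Let $b\in C(\cD)$ be nonnegative with $b>Q_h^*$ on $\T$. Then $N\le bV$ outside a compact subset of $\D$. Let $\chi\colon\D\to[0,1]$ be continuous, compactly supported and equal to $1$ on that subset. By \eqref{eq:change} and Lemma \ref{lem:Green}, applied to both sequences,
\begin{align*}
\int N\,d\omega_f+\int h\,d\nu'&=\lim_n\int N\,d\omega_{f_n}\\
&\le\lim_n\left(\int\chi N\,d\omega_{f_n}+\int(1-\chi)bV\,d\omega_{f_n}\right)\\
&=\int\chi N\,d\omega_f+\int(1-\chi)bV\,d\omega_f+\int b\,d\nu .
\end{align*}
Letting $\chi$ increase to $1$ on $\D$ gives $\int h\,d\nu'\le\int b\,d\nu$. As $Q_h^*$ is bounded and upper semicontinuous, the infimum of $\int b\,d\nu$ over all such $b$ is $\int Q_h^*\,d\nu$.
\end{proof}

\begin{cor}\label{cor:upper}
Let $S=\psi C_\phi$ be admissible and let $f_n\to f$ with defect $\nu$. If $X=H^p$, assume that $f=0$ or $m(E(\phi))=0$. Then for every nonnegative $h\in C(\cD)$,
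\begin{equation}\label{eq:local}
\limsup_{n\to\infty}\int h\,|S(f_n-f)|^p\,d\mu\le\iint h|\psi|^p\,d\tau_\zeta\,d\nu(\zeta).
\end{equation}
Moreover, $\norm{S}_e\le\MM(S)$ if $X=A^p_v$, and also if $X=H^p$ and $m(E(\phi))=0$.
\end{cor}

\begin{proof}
Pass to a subsequence that realizes the upper limit and along which $f_n\circ\phi\to f\circ\phi$ with some defect $\nu'$. Then $|(f_n-f)\circ\phi|^p\mu\to\nu'$ weak$^*$. This is the definition if $f=0$. In the other cases $f_n\circ\phi\to f\circ\phi$ $\mu$-a.e., and it follows from Lemma \ref{lem:BL}. Choose continuous functions $h_j$ decreasing to $h\cdot(\psi^*)^p$. By Theorem \ref{thm:defect}, the left-hand side of \eqref{eq:local} is at most $\iint h_j\,d\tau_\zeta\,d\nu(\zeta)$. Letting $j\to\infty$ proves \eqref{eq:local}.

In the two cases of the last statement, $h=1$ gives $\rho(S)\le\MM(S)$. Now apply Lemma \ref{lem:upperA}, or Lemma \ref{lem:upperH} with $E_k=\{\xi\in\T:|\phi(\xi)|>1-1/k\}$.
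\end{proof}

\section{A lower bound of the essential norm of $\psi C_\phi$}\label{sec:lower}

We magnify the disk near a boundary point. Let $\Pi=\{u=x+iy:x>0\}$, and for $\xi\in\T$, $0<\epsilon<1$ and $g\in X$ put
\[
J_{\epsilon,\xi}g(u):=(\epsilon W(\epsilon))^{1/p}g(\xi e^{-\epsilon u}),\qquad u\in\Pi .
\]
By \eqref{eq:growth} and \eqref{eq:Potter}, for every compact $K\subset\Pi$ we have
\begin{equation}\label{eq:normal}
\sup_K|J_{\epsilon,\xi}g|\le C_K\norm{g}.
\end{equation}
Let $\mu_\epsilon$ be the measure $\mu/(\epsilon W(\epsilon))$ written in the coordinate $u$, $|y|<\pi/\epsilon$, so that $\norm{g}^p=\int|J_{\epsilon,\xi}g|^pd\mu_\epsilon$. For $X=A^p_v$ it is the product of $dy/2\pi$ and the measure in $x$ with distribution function $W(1-e^{-2\epsilon x})/W(\epsilon)$. By \eqref{CW}, as $\epsilon\to0$ the measures $\mu_\epsilon$ converge, against continuous functions of compact support in $\overline\Pi$, to
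\[
d\mu_0=\frac{2^{s-1}(s-1)}{2\pi}\,x^{s-2}\,dx\,dy .
\]
For $X=H^p$ the same is true with $\mu_0=dy/2\pi$ on the imaginary axis. Let $Y$ be the Bergman or Hardy space on $\Pi$, respectively, with the norm of $L^p(\mu_0)$. The operators
\[
U_\lambda G(u):=\lambda^{s/p}G(\lambda u),\qquad\lambda>0,
\]
are isometries of $Y$. For $c>s/p$ let $F_c(u)=(1+u)^{-c}\in Y$. Our test functions are
\[
f_{\epsilon,\zeta}(z):=(\epsilon W(\epsilon))^{-1/p}\,F_c\left(\frac{1-\bar\zeta z}{\epsilon}\right),\qquad\zeta\in\T .
\]

\begin{lem}\label{lem:blow}
Fix $c>s/p$ and $\xi,\zeta\in\T$.
\begin{enumerate}
\item As $\epsilon\to0$, we have $f_{\epsilon,\zeta}\to0$ uniformly outside each neighborhood of $\zeta$, and $\norm{f_{\epsilon,\zeta}}\to\norm{F_c}_Y$.
\item If $S=\psi C_\phi$ is admissible, then pointwise on $\Pi$
\[
\lim_{\epsilon\to0}J_{\epsilon,\xi}Sf_{\epsilon,\zeta}=
\begin{cases}\psi(\xi)|\phi'(\xi)|^{-s/p}\,U_{|\phi'(\xi)|}F_c,&\xi\in Z_\zeta,\\ 0,&\xi\notin Z_\zeta.\end{cases}
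\]
\item If $g_n\to0$ with defect $\eta$, $\epsilon_n\to0$, and $J_{\epsilon_n,\xi}g_n\to G$ pointwise on $\Pi$, then $\eta(\{\xi\})\ge\norm{G}_Y^p$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Fix $\delta>0$ with $s+\delta<cp$. By \eqref{eq:Potter}, $\epsilon W(\epsilon)\gtrsim\epsilon^{s+\delta}$, which gives the first claim. Also,
\[
\mu(\{|z-\zeta|<2^k\epsilon\})\lesssim2^k\epsilon\,W(2^{k+1}\epsilon)\lesssim2^{k(s+\delta)}\epsilon W(\epsilon),\qquad k\ge0 .
\]
So the set $|z-\zeta|\ge2^j\epsilon$ contributes $O(2^{j(s+\delta-cp)})$ to $\norm{f_{\epsilon,\zeta}}^p$, uniformly in $\epsilon$. Since $J_{\epsilon,\zeta}f_{\epsilon,\zeta}\to F_c$ uniformly on compact subsets of $\overline\Pi$, the norms converge.

(2) The point $z=\xi e^{-\epsilon u}$ tends to $\xi$ nontangentially, and the expression in question is $\psi(z)F_c((1-\bar\zeta\phi(z))/\epsilon)$. If $\xi\in Z_\zeta$, the argument of $F_c$ tends to $|\phi'(\xi)|u$ by \eqref{eq:JC}. Otherwise either $|\phi'(\xi)|=\infty$ or $\phi(z)\to\phi(\xi)\ne\zeta$, and in both cases the argument tends to $\infty$.

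(3) By \eqref{eq:normal} the convergence is locally uniform. Let $O$ be a closed disk centered at $\xi$. If $X=A^p_v$ and $\chi\colon\Pi\to[0,1]$ is continuous with compact support, then
\[
\int\chi|G|^pd\mu_0=\lim_n\int\chi|J_{\epsilon_n,\xi}g_n|^pd\mu_{\epsilon_n}\le\limsup_n\int_O|g_n|^pd\mu\le\eta(O).
\]
If $X=H^p$, fix $x,R>0$, and let $r_n=e^{-\epsilon_nx}$ and $I_n=\{\xi e^{i\theta}:|\theta|<R\epsilon_n\}$. The functions $k_n=\int_{I_n}P_{r_na}\,dm(a)$ satisfy $0\le k_n\le1$ on $\T$ and tend to $0$ uniformly on $\T\setminus O$. As $|g_n|^p$ is dominated by its Poisson integral,
\[
\int_{-R}^R|G(x+iy)|^p\frac{dy}{2\pi}=\lim_n\int_{I_n}|g_n(r_na)|^pdm(a)\le\limsup_n\int k_n|g_n|^pdm\le\eta(O).
\]
In both cases $\norm{G}_Y^p\le\eta(O)$, and we let $O$ shrink to $\xi$.
\end{proof}

\begin{thm}\label{thm:lower}
If $S=\psi C_\phi$ is admissible on $X$, then
\[
\norm{S}_e^p\ge\MM(S)^p=\limsup_{|w|\to1}Q_{|\psi|^p}(w).
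\]
\end{thm}

\begin{proof}
Fix $\zeta\in\T$. We first find functions $f_n$ with $\norm{f_n}\to1$, tending to $0$ uniformly outside each neighborhood of $\zeta$, such that $f_n\circ\phi\to0$ with a defect $\nu'\ge\tau_\zeta$.

For $X=A^p_v$ take $f_n=f_{\epsilon_n,\zeta}/\norm{F_c}_Y$, where $\epsilon_n\to0$ is chosen so that $\nu'$ exists. Lemma \ref{lem:blow}, applied to $C_\phi$, gives $\nu'(\{\xi\})\ge|\phi'(\xi)|^{-s}$ for every $\xi\in Z_\zeta$.

For $X=H^p$ we follow \cite{CiM} and take $f_n(z)=(1-r_n^2)^{1/p}(1-r_n\bar\zeta z)^{-2/p}$, where $r_n$ increases to $1$. On $\T$,
\[
|f_n\circ\phi|^p=\frac{1-|r_n\phi|^2}{|\zeta-r_n\phi|^2}-\frac{1-|\phi|^2}{|\zeta/r_n-\phi|^2}.
\]
The first term, multiplied by $m$, tends weak$^*$ to $\sigma_\zeta$, because the Poisson integrals converge. The second increases to the density in \eqref{eq:Lebesgue}. Hence $\nu'=\sigma_\zeta^\sing$.

In both cases $f_n$ and $Sf_n$ tend to $0$ $\mu$-a.e. By Lemma \ref{lem:lower} and the lower semicontinuity of $\psi_*$,
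\[
\norm{S}_e^p\ge\limsup_n\norm{Sf_n}^p\ge\int\psi_*^p\,d\nu'\ge\int|\psi|^p\,d\tau_\zeta .
\]
Furthermore, $f_n\to0$ with defect $\delta_\zeta$. For continuous $h$ with $0\le h\le\psi_*^p$, Theorem \ref{thm:defect} therefore gives $\int h\,d\tau_\zeta\le Q_h^*(\zeta)\le Q^*_{|\psi|^p}(\zeta)$. Letting $h$ increase to $\psi_*^p$, and using Lemma \ref{lem:count} for $(\psi^*)^p$, we get $Q^*_{|\psi|^p}(\zeta)=\int|\psi|^pd\tau_\zeta$. It remains to take the supremum over $\zeta$.
\end{proof}

Corollary \ref{cor:upper} and Theorem \ref{thm:lower} together prove our main result.

\begin{thm}\label{thm:Bergman}
Let $1\le p<\infty$ and $\alpha>-1$, and let $v$ satisfy \eqref{CW} with $s=2+\alpha$. Let $\phi$ be any analytic self-map of $\D$, and suppose that $\psi\in H^\infty$ has a limit at every point where $\phi$ has a finite angular derivative. Then
\begin{align*}
\norm{\psi C_\phi}^p_{e,A^p_v\to A^p_v}&=\max_{\zeta\in\T}\sum_{\xi\in Z_\zeta(\phi)}\frac{|\psi(\xi)|^p}{|\phi'(\xi)|^{2+\alpha}}\\
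&=\limsup_{|w|\to1}\sum_{\phi(z)=w}|\psi(z)|^p\left(\frac{1-|z|^2}{1-|w|^2}\right)^{2+\alpha}.
\end{align*}
In particular, $\norm{C_\phi}^p_{e,A^p_\alpha\to A^p_\alpha}$ does not depend on $p$ and equals \eqref{eq:Shapiro} with $s=2+\alpha$.
\end{thm}

\section{Essential norm on the Hardy spaces}\label{sec:Hardy}

For $p=2$ and $\psi=1$, the following theorem is due to Shapiro \cite{Sh} and to Cima and Matheson \cite{CiM}.

\begin{thm}\label{thm:Hardy}
Let $S=\psi C_\phi$ be admissible on $H^p$, $1\le p<\infty$. Then $\MM(S)\le\norm{S}_e\le2\MM(S)$. If $p=2$ or $m(E(\phi))\in\{0,1\}$, then
\[
\norm{\psi C_\phi}^p_{e,H^p\to H^p}=\max_{\zeta\in\T}\int|\psi|^p\,d\sigma_\zeta^\sing=\limsup_{|w|\to1}\sum_{\phi(z)=w}|\psi(z)|^p\,\frac{1-|z|^2}{1-|w|^2}.
\]
\end{thm}

\begin{proof}
By Theorem \ref{thm:lower}, only the upper bounds remain. Corollary \ref{cor:upper}, applied to null sequences of the form $(I-D_{r_n})f_n$, gives
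\[
\norm{S}_e\le\limsup_{r\to1}\norm{S(I-D_r)}\le\MM(S)\sup_{r<1}\norm{I-D_r}.
\]
The supremum is at most $2$, and it is $1$ if $p=2$. The case $m(E(\phi))=0$ is part of Corollary \ref{cor:upper}. If $m(E(\phi))=1$, then $\sigma_\zeta=\sigma_\zeta^\sing$, and for polynomials $f$ the disintegration theorem gives
\[
\norm{Sf}^p\le\int(\psi^*)^p|f\circ\phi|^pdm=\int|f(\zeta)|^p\int|\psi|^p\,d\sigma_\zeta\,dm(\zeta)\le\MM(S)^p\norm{f}^p .\qedhere
\]
\end{proof}

The condition on the contact set cannot be weakened.

\begin{thm}\label{thm:fail}
Let $1\le p<\infty$, $p\ne2$, and let $E\subset\T$ satisfy $0<m(E)<1$. There is an analytic self-map $\phi$ of $\D$ with $\phi(0)=0$ and $E(\phi)=E$ up to a null set, such that
\[
\norm{C_\phi}^p_{e,H^p\to H^p}>\max_{\zeta\in\T}\sigma_\zeta^\sing(\T)=\norm{C_\phi}^2_{e,H^2\to H^2}.
\]
\end{thm}

\begin{proof}
Put $\theta=m(E)$. Let $b$ be an outer function with $|b|=1$ a.e.\ on $E$ and $|b|=1/2$ a.e.\ off $E$, and let $\phi_n(z)=zb(z)^n$. The Aleksandrov--Clark measures of $\phi_n$ have mass $1$. By \eqref{eq:Lebesgue}, the masses of their singular parts tend to $\theta$ uniformly in $\zeta$. Suppose that no $\phi_n$ has the asserted property. Then there are compact operators $L_n$ such that
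\[
\theta_n:=\norm{C_{\phi_n}-L_n}^p\to\theta .
\]
Put $h_n=1-L_n1\in H^p$.

Fix $n$ and a polynomial $g$ with $g(0)=0$. The functions $1+g(z^N)$ have norm $\norm{1+g}$. As $N\to\infty$ we have $g(z^N)\to0$ weakly in $H^p$, by the Riemann--Lebesgue lemma. Hence
\[
(C_{\phi_n}-L_n)(1+g(z^N))=h_n+g(\phi_n^N)+o(1)
\]
in norm, where $\phi_n^N$ is the $N$th power. Off $E$, $g(\phi_n^N)\to0$ boundedly. Since $\phi_n^N\to0$ weak$^*$ in $L^\infty(\T)$ and $|\phi_n|=1$ on $E$, we also have $\int_Eq\,\phi_n^{kN}dm\to0$ for all $q\in L^1(\T)$ and all integers $k\ne0$. Approximating $a\mapsto|h_n(\xi)+g(a)|^p$ on $\T$ by its Fej\'er means, we deduce that
\[
\lim_{N\to\infty}\int_E|h_n+g(\phi_n^N)|^pdm=\int_E\int_\T|h_n(\xi)+g(a)|^p\,dm(a)\,dm(\xi).
\]
By Jensen's inequality this is at least $\theta\norm{c_n+g}^p$, where $c_n=\theta^{-1}\int_Eh_n\,dm$. We have shown that
\begin{equation}\label{eq:test}
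\theta\norm{c_n+g}^p+\int_{\T\setminus E}|h_n|^p\,dm\le\theta_n\norm{1+g}^p .
\end{equation}

Since $\norm{h_n}^p\le\theta_n$, we may assume that $c_n\to c$. Then $\norm{c+g}\le\norm{1+g}$ for all $g$ as above, and by homogeneity
\begin{equation}\label{eq:contr}
\norm{cw+g}\le\norm{w+g},\qquad w\in\mathbb C .
\end{equation}
Take $g(z)=z(1+\epsilon z)$ with a small $\epsilon>0$. As $p\neq2$,
\[
\ell:=\int|g|^{p-2}\bar g\,dm=\int\bar z(1+\epsilon z)^{\frac p2-1}(1+\epsilon\bar z)^{\frac p2}\,dm=\Big(\frac p2-1\Big)\epsilon+O(\epsilon^2)
\]
is nonzero. We have $\norm{w+g}^p=\norm{g}^p+p\re(w\ell)+O(|w|^2)$ as $w\to0$. So \eqref{eq:contr} forces $\re(cw\ell)\le\re(w\ell)$ for every $w\in\mathbb C$, that is, $c=1$.

Now \eqref{eq:test} with $g=0$ gives $\int_{\T\setminus E}|h_n|^pdm\to0$. Hence
\[
h_n(0)=\theta c_n+\int_{\T\setminus E}h_n\,dm\to\theta>0 .
\]
On the other hand,
\[
\log|h_n(0)|\le\int\log|h_n|\,dm\le\norm{h_n}+(1-\theta)\log\left(\frac1{1-\theta}\int_{\T\setminus E}|h_n|\,dm\right)\to-\infty .
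\]
This contradiction proves the theorem.
\end{proof}

\begin{rem}
We do not have an exact formula on $H^p$ when $p\ne2$ and $0<m(E(\phi))<1$. Theorem \ref{thm:fail} shows that in this case $\norm{C_\phi}_e^p$ can depend on $p$.
\end{rem}

\section{Essential norm of integrals of weighted composition operators}\label{sec:integrals}

Let $(\Omega,dt)$ be a $\sigma$-finite measure space, and let $S_t=\psi_tC_{\phi_t}$, $t\in\Omega$, be admissible operators on $X$. We assume that $\psi_t(z)$ and $\phi_t(z)$ are measurable in $t$ for every $z\in\D$ and that (Condition of Integrability)
\begin{equation}\tag{CI}\label{CI}
\int_\Omega\norm{S_t}\,dt<\infty .
\end{equation}
Since $X$ is separable and the point evaluations separate its elements, $Tf:=\int_\Omega S_tf\,dt$ is a Bochner integral, and $T\in\mathcal L(X)$. Write $\tau_{t,\zeta}$ for the measures $\tau_\zeta$ of $\phi_t$. We also assume (Condition on the Contact points) that
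\begin{equation}\tag{CC}\label{CC}
\text{one countable set $\Gamma\subset\T$ carries all the measures }\tau_{t,\zeta}.
\end{equation}
For $X=A^p_v$ this only says that the finite angular derivatives of the $\phi_t$ occur at points of $\Gamma$. For $X=H^p$ it implies that, for each $t$, $\tau_{t,\zeta}=0$ for all but countably many $\zeta$. Integrating \eqref{eq:Lebesgue} in $\zeta$ then shows that $m(E(\phi_t))=0$.

Let $\ell^p(\T)$ and $\ell^p(\Gamma)$ be formed with counting measure. For $x\in\ell^p(\T)$ and $\xi\in\Gamma$ define
\[
\widehat S_tx(\xi):=\frac{\psi_t(\xi)}{|\phi_t'(\xi)|^{s/p}}\,x(\phi_t(\xi)),\qquad \widehat Tx(\xi):=\int_\Omega\widehat S_tx(\xi)\,dt,
\]
where $\widehat S_tx(\xi)=0$ if $|\phi_t'(\xi)|=\infty$. The boundary data are radial limits, so they are measurable in $t$. Theorems \ref{thm:Bergman} and \ref{thm:Hardy} say that
\begin{equation}\label{eq:hat}
\norm{S_t}_e=\MM(S_t)=\|\widehat S_t\|_{\ell^p(\T)\to\ell^p(\Gamma)} .
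\end{equation}
In particular, $\widehat T$ is bounded.

\begin{thm}\label{thm:integral}
Assume \eqref{CI} and \eqref{CC}, and suppose that $\psi_t(\xi)\ge0$ whenever $|\phi_t'(\xi)|<\infty$. Then, for $X=A^p_v$ or $X=H^p$ and $1\le p<\infty$,
\[
\norm{\int_\Omega\psi_tC_{\phi_t}\,dt}_{e,X\to X}=\|\widehat T\|_{\ell^p(\T)\to\ell^p(\Gamma)} .
\]
\end{thm}

\begin{proof}
We begin with the upper bound. Let $f_n\in B_X$ converge to $f$ locally uniformly. After passing to a subsequence, the convergence has a defect $\nu$, and $|T(f_n-f)|^p\mu\to\eta$ weak$^*$ on $\cD$. Put $x(\zeta)=\nu(\{\zeta\})^{1/p}$, so that $\norm{x}_{\ell^p}\le1$. By \eqref{CC}, the right-hand side of \eqref{eq:local} for $S_t$ equals $\sum_{\xi\in\Gamma}h(\xi)(\widehat S_tx(\xi))^p$. Minkowski's inequality and Fatou's lemma for upper limits, justified by \eqref{CI}, give
\[
\left(\int h\,d\eta\right)^{1/p}\le\int_\Omega\bigg(\sum_{\xi\in\Gamma}h(\xi)\big(\widehat S_tx(\xi)\big)^p\bigg)^{1/p}dt
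\]
for every nonnegative $h\in C(\cD)$. By dominated convergence the same holds when $h$ is the indicator of a compact set. Compact sets disjoint from $\Gamma$ show that $\eta$ is carried by $\Gamma$, and singletons show that $\eta(\{\xi\})^{1/p}\le\widehat Tx(\xi)$. Thus
\[
\lim_n\norm{T(f_n-f)}^p=\eta(\Gamma)\le\|\widehat Tx\|^p_{\ell^p},
\]
and $\rho(T)\le\|\widehat T\|$. For $X=A^p_v$, Lemma \ref{lem:upperA} gives $\norm{T}_e\le\|\widehat T\|$. For $X=H^p$, choose open subsets $E_k\supset\Gamma$ of $\T$ with $m(E_k)\to0$. Every limit measure $\eta$ vanishes on the compact set $\T\setminus E_k$, so Lemma \ref{lem:upperH} applies and gives the same bound. We also see that, on either space, $T$ maps null sequences to sequences tending to $0$ in $\mu$-measure.

For the lower bound, let $x\in\ell^p(\T)$ be a finitely supported unit vector. Fix $c>s/p$ and $\epsilon_n\to0$, and put $f_n=\sum_\zeta x(\zeta)f_{\epsilon_n,\zeta}$. By Lemma \ref{lem:blow}(1), this is a null sequence, $f_n\to0$ $\mu$-a.e., and $\norm{f_n}\to\norm{F_c}_Y$. By dominated convergence $(Tf_n)$ is a null sequence, and we may assume that it has a defect $\eta$. For $\xi\in\Gamma$, Lemma \ref{lem:blow}(2) together with \eqref{eq:normal} and \eqref{CI} gives the pointwise limit
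\[
J_{\epsilon_n,\xi}Tf_n\to G_{c,\xi}:=\int_\Omega\widehat S_tx(\xi)\,U_{|\phi_t'(\xi)|}F_c\,dt ,
\]
where the integrand is $0$ if $|\phi_t'(\xi)|=\infty$. By Lemmas \ref{lem:lower} and \ref{lem:blow}(3),
\begin{equation}\label{eq:Gc}
\norm{T}_e^p\norm{F_c}_Y^p\ge\eta(\T)\ge\sum_{\xi\in\Gamma}\norm{G_{c,\xi}}_Y^p .
\end{equation}
Now let $c$ decrease to $s/p$. For fixed $\lambda>0$ the quotient
\[
\frac{U_\lambda F_c(u)}{F_c(u)}=\lambda^{s/p}\left(\frac{1+u}{1+\lambda u}\right)^c
\]
stays uniformly bounded on $\overline\Pi$ and tends to $1$ as $(u,c)\to(\infty,s/p)$. Since $|F_c|\le1$ and $\norm{F_c}_Y\to\infty$, it follows that $\norm{U_\lambda F_c-F_c}_Y/\norm{F_c}_Y\to0$. This ratio never exceeds $2$, so dominated convergence yields
\[
\|G_{c,\xi}-\widehat Tx(\xi)F_c\|_Y=o(\norm{F_c}_Y).
\]
Inserting this in \eqref{eq:Gc} and using Fatou's lemma, we obtain $\norm{T}_e\ge\|\widehat Tx\|_{\ell^p}$.
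\end{proof}

The theorem decides when the interchange studied in \cite[Section 9]{LMN} and \cite{No} is valid for these families.

\begin{cor}
Under the assumptions of Theorem \ref{thm:integral},
\[
\norm{\int_\Omega S_t\,dt}_e=\int_\Omega\norm{S_t}_e\,dt
\]
if and only if $\|\widehat T\|=\int_\Omega\|\widehat S_t\|\,dt$. If $p>1$ and $\Gamma$ is finite and nonempty, this happens if and only if there are unit vectors $x\in\ell^p(\T)$ and $y\in\ell^p(\Gamma)$ with $\widehat S_tx=\|\widehat S_t\|\,y$ for almost every $t$.
\end{cor}

\begin{proof}
The first statement follows from \eqref{eq:hat}, and the condition in the second is clearly sufficient. Conversely, the finite rank operator $\widehat T$ attains its norm at a unit vector $x$ of the reflexive space $\ell^p(\T)$. Equality then means that
\[
\Big\|\int_\Omega\widehat S_tx\,dt\Big\|=\int_\Omega\|\widehat S_tx\|\,dt=\int_\Omega\|\widehat S_t\|\,dt,
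\]
and the strict convexity of $\ell^p(\Gamma)$ provides $y$.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{exam}
The inner function $\phi(z)=\exp(-\frac{1+z}{1-z})$ has infinite valence. If $\frac{1+\xi}{1-\xi}=iy$, then $\phi(\xi)=e^{-iy}$ and $|\phi'(\xi)|=(1+y^2)/2$, while $|\phi'(1)|=\infty$. Theorem \ref{thm:Bergman} gives
\[
\norm{C_\phi}^p_{e,A^p_v\to A^p_v}=\max_{y\in\mathbb R}\sum_{k\in\mathbb Z}\left(\frac2{1+(y+2\pi k)^2}\right)^{s}=\sum_{k\in\mathbb Z}\left(\frac2{1+4\pi^2k^2}\right)^{s}.
\]
The maximum is at $y=0$ by Poisson summation, because $(1+y^2)^{-s}$ has a positive Fourier transform. On the unweighted space $A^p$ the sum equals $(e^2+2e-1)/(e-1)^2$.
\end{exam}

\begin{exam}\label{ex:Hilbert}
The generalized Hilbert matrix operators of \cite{LMN} have the form
\[
I_K=\int_0^1\psi_tC_{\phi_t}\,dt,\qquad \phi_t(z)=\frac t{1-(1-t)z}.
\]
Here \eqref{CC} holds with $\Gamma=\{1\}$, and we have $\phi_t(1)=1$ and $\phi_t'(1)=(1-t)/t$. Suppose that each $\psi_t$ is bounded and has a limit $\psi_t(1)\ge0$, and that \eqref{CI} holds. Then Theorem \ref{thm:integral} gives
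\[
\norm{I_K}_{e,X\to X}=\int_0^1\psi_t(1)\left(\frac t{1-t}\right)^{s/p}dt .
\]
The weight $v$ may be unbounded, a case that the method of \cite{LMN} does not reach; see \cite[Remark 4.1]{LMN}.

The Hilbert matrix operator $\HH f(z)=\int_0^1f(x)(1-zx)^{-1}dx$ corresponds to $\psi_t=\phi_t/t$. Let us check \eqref{CI} when $p>s$. Fix $0<\delta<\min\{1,p-s\}$ and $f\in B_X$, and let $\Lambda(R)=R^{p-1}M_p^p(R,f)$, an increasing function. The image $\phi_t(r\T)$ is a circle contained in $\{|w|\le\phi_t(r)\}$. Since $p>1$, the measures $|w|^{p-2}|dw|$ on circles in $\cD$ are Carleson measures with a uniform constant. A change of variables and Carleson's embedding theorem, rescaled to the disk of radius $\phi_t(r)$, give
\[
M_p^p(r,S_tf)=\frac{t^{1-p}}{2\pi r(1-t)}\int_{\phi_t(r\T)}|w|^{p-2}|f(w)|^p|dw|\lesssim\frac{t^{1-p}}{1-t}\,\Lambda(\phi_t(r)),\qquad r\ge\tfrac12 .
\]
The inequality $\phi_t(r)>R$ is equivalent to $1-r<\frac{t(1-R)}{(1-t)R}$. As the circles with $r\ge\frac12$ control the norm, \eqref{eq:Potter} yields
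\begin{align*}
\norm{S_tf}^p&\lesssim\frac{t^{1-p}}{1-t}\int_0^1W\left(\frac{2t(1-R)}{(1-t)R}\right)d\Lambda(R)\\
&\lesssim\frac{t^{s-p-\delta}}{(1-t)^{s+\delta}}\int_0^1R^{1-s-\delta}\,W(1-R^2)\,d\Lambda(R).
\end{align*}
The last integral is bounded independently of $f$, because $\Lambda(R)\lesssim R^{p-1}$ for $R\le\frac12$ and $\int_0^1W(1-R^2)\,d\Lambda(R)=\int\Lambda(|z|)\,d\mu\le1$. Taking $p$th roots proves \eqref{CI}. Therefore
\[
\norm{\HH}_{e,A^p_v\to A^p_v}=\int_0^1\frac{t^{s/p-1}}{(1-t)^{s/p}}\,dt=\frac{\pi}{\sin\frac{(2+\alpha)\pi}p}
\]
for every weight satisfying \eqref{CW} with $-1<\alpha<p-2$. For $A^p_\alpha$ with $\alpha\ge0$ this is \cite[Example 7.4]{LMN}.
\end{exam}

\begin{exam}
Let $\xi_1,\dots,\xi_n$ and $\zeta_1,\dots,\zeta_n$ be two lists of distinct points of $\T$, let $c_{jk}\ge0$, and let $p>s$. The operator
\[
Tf(z)=\sum_{j,k=1}^nc_{jk}\int_0^1\frac{f(\zeta_kx)}{1-\bar\xi_jzx}\,dx
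\]
is an integral of rotated copies of the operators in Example \ref{ex:Hilbert}, with $\Gamma=\{\xi_1,\dots,\xi_n\}$. By Theorem \ref{thm:integral},
\[
\norm{T}_{e,X\to X}=\frac\pi{\sin(\pi s/p)}\,\norm{(c_{jk})}_{\ell^p\to\ell^p},
\]
whereas the integral of the essential norms is $\frac\pi{\sin(\pi s/p)}\sum_{j,k}c_{jk}$. In particular, every finite nonnegative matrix occurs as $\widehat T$.
\end{exam}

\end{document}
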